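\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
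\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{On products of $\bP$-twists and standard autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_E$ be a $\bP$-twist of a smooth projective variety. We show that for an arbitrary autoequivalence $\Psi$, at most $73$ of the functors $\Psi P_E^k$ are conjugate to standard autoequivalences, and we determine the gap between their shifting numbers up to a bounded error. We also show that the number of factors needed to write $P_E^k$ as a product of conjugates of standard autoequivalences grows at least linearly in $k$.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $2d$. The group $\Aut\Db(X)$ contains the \emph{standard} autoequivalences, which are composed of automorphisms of $X$, tensor products with line bundles, and shifts. It also contains the twist $P_E$ along each $\bP^d$-object $E$ \cite{HT}. We say that $\Phi\in\Aut\Db(X)$ is \emph{conjugate to a standard autoequivalence} if some exact equivalence $\Db(X)\cong\Db(Y)$, with $Y$ smooth and projective, turns $\Phi$ into a standard autoequivalence of $Y$.

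Fan proved that $P_E^k$ is not conjugate to a standard autoequivalence when $k\neq0$ \cite[Theorem~1.1]{Fan}. The same statement for spherical twists is due to Ouchi \cite[Appendix]{LiLiu}. Fan's obstruction is the \emph{gap}
$$
\gamma(\Phi)=\tau^+(\Phi)-\tau^-(\Phi)
$$
between the upper and lower shifting numbers, which are the two asymptotic slopes of the categorical entropy function. The gap vanishes on conjugates of standard autoequivalences, while $\gamma(P_E^k)=2d|k|$.

Beyond powers of one twist, these invariants have been studied for twists along spherical functors \cite{Kim}, for the composition of two spherical twists \cite{BK}, and for words in an $A_2$-configuration \cite{FF}. Recently, Wang \cite{Wang} proved that $\gamma>0$ for products of spherical twists, with exponents at least two, along suitable collections of vector bundles on K3 surfaces.

In this article, we extend Fan's theorem in two directions, with no assumption on the variety or on the objects. First, we compose $P_E^k$ with an arbitrary autoequivalence. Denote by $\rho$ the rank of the numerical Grothendieck group of $X$.

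\begin{thm}
\label{thm:line}
Let $E\in\Db(X)$ be a $\bP^d$-object and let $\Psi\in\Aut\Db(X)$. Let $p\geq1$ be the least integer with $\RHom(E,\Psi^pE)\neq0$; it exists, and $p\leq\rho$. Then there are real numbers $k_0$ and $b$ such that
$$
\frac{2d}{p}\bigl(|k-k_0|-36\bigr)\ \leq\ \gamma(\Psi P_E^k)\ \leq\ \frac{2d}{p}|k|+b
\qquad\text{for all } k\in\bZ.
$$
If $\Psi^pE$ is a shift of $E$, then $36$ can be replaced by $0$.

In particular, the integers $k$ for which $\Psi P_E^k$ is conjugate to a standard autoequivalence lie in an interval of length $72$.
\end{thm}

Second, we allow any number of standard factors, each conjugated separately.

\begin{thm}
\label{thm:product}
Let $E_1,\ldots,E_M\in\Db(X)$ be $\bP^d$-objects, and let each of $\Phi_1,\ldots,\Phi_N$ be conjugate to a standard autoequivalence, where $M,N\geq1$. If
$$
P_{E_1}^{k_1}\cdots P_{E_M}^{k_M}\cong\Phi_1\cdots\Phi_N,
$$
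then
$$
|k_1+\cdots+k_M|\leq 8000\,\rho^2\,(M+N-2).
$$
If $M=1$ and $N=2$, then moreover $|k_1|\leq72$.
\end{thm}

Fan's theorem is the case $\Psi=\id$ of Theorem~\ref{thm:line}, and also the case $M=N=1$ of Theorem~\ref{thm:product}. Example~\ref{eg:sharp} shows that the form of these statements cannot be improved. A $\bP$-twist can be a product of two conjugates of standard autoequivalences. For every $r\geq1$, there is a surface with $\rho=2r+3$ on which $P_E^{r(N-2)}$ is a product of $N$ such conjugates, for all $N\geq3$. Thus linear growth in $N$ is optimal, and from three factors on, the bound must depend on $X$. We do not know whether $\rho^2$ can be replaced by $\rho$, or $72$ by $1$. We also do not settle whether a product of $\bP$-twists with small positive exponents can be standard.

The proofs proceed as follows.
\begin{enumerate}
\item For suitable objects $F,G$, we define a \emph{twisting number} $\tw_E(F,G)$, using the lowest degree of certain morphisms in $\Db(X)/\langle E\rangle$. It increases by $1$ when $G$ is replaced by $P_E(G)$.
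\item We show that $\tw_E$ is additive up to an absolute error. The difficulty is that the singularity category of $\bC[h]/(h^{d+1})$ is not semisimple when $d\geq2$. We overcome it by lifting $h$ to a natural transformation $\id\to P_E^2[4d+2]$ and taking the cone.
\item A large twisting number forces $\Hom^*(F,G)$ to occupy a wide range of degrees. This gives Theorem~\ref{thm:line}.
\item By summing twisting numbers over all $\bP$-objects, we obtain a quasimorphism on $\Aut\Db(X)$ that equals $1$ on every $\bP$-twist and vanishes whenever $\gamma$ does. This gives Theorem~\ref{thm:product}.
\end{enumerate}

Several of these ideas come from mapping class groups. The twisting number imitates annular subsurface projections, and Proposition~\ref{prop:tw}\ref{tw:behrstock} imitates Behrstock's inequality \cite{Behrstock}. Theorem~\ref{thm:line} is modeled on a theorem of Fathi \cite{Fathi}. That Dehn twists are detected by quasimorphisms goes back to Endo and Kotschick \cite{EK}. Step~(iv) adapts the counting constructions of \cite{Fujiwara,BBF}, with a linear algebra argument in place of the finite index subgroup used in \cite{BBF}. Taking the cone of $h$ is the idea behind spherification \cite[Proposition~1.4]{HT}, \cite{HK2}. There, $h$ is assumed to lift to a natural transformation of the identity functor; the lift in Step~(ii) always exists.

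\ \\
\noindent\textbf{Convention.}
The variety $X$ is connected, $n=2d\geq2$, and $\cD=\Db(X)$ carries its usual dg enhancement. All functors are derived. Functors are represented by dg bimodules, and $\Nat^j(\Phi,\Phi')$ denotes the morphisms of degree $j$ in the derived category of bimodules. For endofunctors of $\cD$, these are the morphisms of Fourier--Mukai kernels \cite{Toen}. We write $\Hom^j(F,G)=\Hom(F,G[j])$ and $F\omega^i=F\otimes\omega_X^{i}$. The Serre functor $\bS F=F\omega[n]$ commutes with all autoequivalences. The thick subcategory generated by $E$ is denoted by $\langle E\rangle$.

\section{Preliminaries}

\subsection{Shifting numbers and quasimorphisms}

\begin{notn}
Let $m(F,G)$ and $\ell(F,G)$ be the least and the greatest $j$ with $\Hom^j(F,G)\neq0$. If there is no such $j$, they are $+\infty$ and $-\infty$. The \emph{width} of the pair $F,G$ is
$$
w(F,G)=1-\frac{m(F,G\omega)+m(G,F\omega)}{n}=\frac{\ell(F,G)-m(F,G\omega)}{n},
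$$
where the second equality is Serre duality. The width is symmetric and unchanged by shifts. If $F\omega\cong F$, then $w(F,G)\geq0$ when $\Hom^*(F,G)\neq0$, and $w(F,G)=-\infty$ otherwise.
\end{notn}

For $\Phi\in\Aut\cD$ and a split generator $G$, the limits
$$
\tau^+(\Phi)=-\lim_{i\to\infty}\frac{m(G,\Phi^iG)}{i},\qquad
\tau^-(\Phi)=-\lim_{i\to\infty}\frac{\ell(G,\Phi^iG)}{i}
$$
exist and do not depend on $G$. Their difference $\gamma(\Phi)$ is nonnegative, is invariant under conjugation, and satisfies $\gamma(\Phi^i)=|i|\gamma(\Phi)$ \cite[Theorem~1.1]{FF}. It vanishes for standard autoequivalences, since these preserve $\mathrm{Coh}(X)$ up to shift. Taking a generator that contains $F\oplus F\omega$ as a summand, we get
\begin{equation}\label{eq:gap}
\limsup_{i\to\infty}\frac{w(F,\Phi^iF)}{i}\leq\frac{\gamma(\Phi)}{n}\qquad\text{for every }F\in\cD.
\end{equation}

A real function $\phi$ on a group is a \emph{quasimorphism} of defect at most $D$ if $|\phi(gg')-\phi(g)-\phi(g')|\leq D$ for all $g,g'$. Its \emph{homogenization} $\bar\phi(g)=\lim\phi(g^i)/i$ satisfies $|\phi-\bar\phi|\leq D$, has defect at most $2D$, and is additive on commuting elements \cite[Chapter~2]{Calegari}.

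\subsection{$\bP$-twists}

A \emph{$\bP^d$-object} is an object $E$ with $E\omega\cong E$ whose graded algebra $\Hom^*(E,E)$ is
$$
A=\bC[h]/(h^{d+1}),\qquad\deg h=2.
$$
We use the following properties of $E$ and of its twist $P=P_E$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:cone} There is a natural transformation $\id\to P$ whose cone is an extension of $\Gamma$ and $\Gamma[1]$, where $\Gamma=\RHom(E,-)\otimes E$. Thus $P$ fixes the objects of $E^\perp$. Moreover, $P_{E[1]}\cong P_E$ and $\Phi P_E\Phi^{-1}\cong P_{\Phi E}$. These follow from the construction in \cite[Section~2]{HT}.
\item\label{P:formal} The dg algebra $\RHom(E,E)$ is quasi-isomorphic to $A$ \cite{HK1}.
\item\label{P:h} There is an isomorphism $P(E)\cong E[-n]$ under which $P(h)=h$. Indeed, $P$ is the twist of the spherical functor $f=-\otimes_{\bC[h]}E$, whose cotwist is $[-n-2]$ \cite[Proposition~4.2]{Segal}, and therefore $Pf\cong f[-n]$.
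\end{enumerate}

By Serre duality, $\Hom^*(E,F)=0$ if and only if $\Hom^*(F,E)=0$. We then say that $F$ is \emph{orthogonal} to $E$. Two $\bP$-objects are \emph{transverse} if they are neither orthogonal nor isomorphic up to shift. The Euler form $\chi$ is symmetric on $\bP$-objects, and $\chi(E,E)=d+1$. Hence
\begin{equation}\label{eq:rank}
\text{a set of pairwise $\chi$-orthogonal $\bP$-objects has at most $\rho$ elements.}
\end{equation}

\subsection{The quotient by a $\bP$-object}

Fix a $\bP^d$-object $E$. Let $\Db(A)$ be the derived category of dg $A$-modules with finite-dimensional total cohomology. By \ref{P:formal}, we have a functor $R=\RHom(E,-)\colon\cD\to\Db(A)$, which identifies $\langle E\rangle$ with $\Perf(A)$. It induces a functor
$$
R\colon\ \oD=\cD/\langle E\rangle\ \longrightarrow\ \cS=\Db(A)/\Perf(A).
$$

\begin{defn}
An object $F$ \emph{crosses} $E$ if $RF\neq0$ in $\cS$. A morphism $f$ of $\oD$ is \emph{essential} if $Rf\neq0$ in $\cS$.
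\end{defn}

These notions depend only on $E$ up to shift, and are compatible with autoequivalences. In particular, they are preserved by $\bS$. Put
$$
\bT^j(F,G)=H^j\bigl(RG\otimes_A\RHom(F,E)\bigr),\qquad a(F,G)=m(F,E)+m(E,G).
$$

\begin{lemma}
\label{lemma:quotient}
Let $F,G\in\cD$.
\begin{enumerate}
\item\label{q:dual} We have $\Hom_A^j(RF,RG)\cong\bT^{-j}(\bS^{-1}G,F)^\vee$. If $F$ or $G$ lies in $\langle E\rangle$, then $R$ is bijective on $\Hom^*(F,G)$.
\item\label{q:les} There is a natural long exact sequence
$$
\bT^j(F,G)\to\Hom^j(F,G)\to\Hom^j_{\oD}(F,G)\xrightarrow{\partial}\bT^{j+1}(F,G),
$$
whose first map is composition. If $\partial f\neq0$, then $f$ is essential.
\item\label{q:degree} Suppose $a=a(F,G)$ is finite. Then $\bT^j(F,G)=0$ for $j<a$, and $\bT^a(F,G)$ is the tensor product of the lowest nonzero parts of $\Hom^*(E,G)$ and $\Hom^*(F,E)$. In particular, $\Hom^j_{\oD}(F,G)=\Hom^j(F,G)$ for $j\leq a-2$.
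\item\label{q:onto} If there is no essential morphism $G\to\bS F[-j-1]$, then the map $\Hom^j_{\oD}(F,G)\to\Hom^j_\cS(RF,RG)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{q:dual} Serre duality gives $RG\cong\RHom(\bS^{-1}G,E)^\vee$ as $A$-modules, and the formula follows by adjunction. Under this formula, $R\colon\Hom^j(F,G)\to\Hom_A^j(RF,RG)$ is the transpose of the composition map
\begin{equation}\label{eq:transpose}
\bT^{-j}(\bS^{-1}G,F)\to\Hom^{-j}(\bS^{-1}G,F).
\end{equation}
This map is bijective if $F$ or $G$ lies in $\langle E\rangle$.

\ref{q:les} The sequence is the usual description of morphisms in a dg quotient \cite{Drinfeld}. The functor $R$ maps it to the corresponding sequence for $\Db(A)/\Perf(A)$. This map is an isomorphism on the terms $\bT^j$, because $\RHom(F,E)\cong\RHom_A(RF,A)$ by \ref{q:dual}. Hence $\partial$ factors through $\Hom^j_\cS(RF,RG)$.

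\ref{q:degree} Use the spectral sequence of the reduced bar construction. The augmentation ideal of $A$ lies in degrees at least $2$, so the terms of bar length $i$ lie in degrees at least $a+i$. The part of degree $a$ has bar length $0$, and it neither supports nor receives a differential.

\ref{q:onto} A morphism in $\Hom^j_\cS(RF,RG)$ is represented by maps $RF\to L[j]\leftarrow RG[j]$, where the fiber of $RG\to L$ is perfect. By \ref{q:dual}, the map from this fiber to $RG$ comes from $\cD$. So we may assume that $RG\to L$ is the image of a morphism $G\to G'$ which is invertible in $\oD$. By the assumption and \ref{q:les}, the map $\partial$ vanishes on $\Hom_{\oD}^{-j-1}(\bS^{-1}G',F)$. Thus \eqref{eq:transpose} is injective for $G'$, and its transpose $\Hom^j(F,G')\to\Hom^j_A(RF,L)$ is surjective.
\end{proof}

\begin{lemma}
\label{lemma:cross}
Every $\bP$-object transverse to $E$ crosses $E$. So does every split generator of $\cD$.
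\end{lemma}

\begin{proof}
Let $F\notin E^\perp$ satisfy $\Hom(F,F)=\bC$ and $m(F,F)=0$, and suppose that $RF$ is perfect. We claim that $F$ is a shift of $E$. The evaluation map $RF\otimes_AE\to F$ has its source in $\langle E\rangle$ and its cone in $E^\perp$. The resulting triangle splits, so $F\in\langle E\rangle$ and $\bT^*(F,F)=\Hom^*(F,F)$. By Lemma~\ref{lemma:quotient}\ref{q:degree}, the identity of $F$ factors through a shift of $E$, which proves the claim.

The first assertion follows. The claim also shows that the skyscraper sheaf at a point of the support of $E$ crosses $E$, since it has nonzero self-extensions of degree $1$. The objects that do not cross $E$ therefore form a proper thick subcategory, which contains no split generator.
\end{proof}

\section{Proof of Main Theorems}
In Section~\ref{subsec:tw}, we construct the twisting numbers. Theorem~\ref{thm:line} is proved in Section~\ref{subsec:line}, and Theorem~\ref{thm:product} in Section~\ref{subsec:product}.

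\subsection{Twisting numbers}
\label{subsec:tw}

\subsubsection{Lemmas}
We keep the $\bP$-object $E$ fixed and write $P=P_E$. The central element $h\in A$ defines a natural transformation $h\colon R\to R[2]$. Our first task is to lift it to $\cD$.

\begin{lemma}
\label{lemma:lift}
There is $\theta\in\Nat^{2n}(\id,P^2)$ such that $R\theta\colon R\to RP^2[2n]$ is an isomorphism. The space $\Nat^{2n+2}(\id,P^2)$ is one-dimensional, and is spanned by an element $\vartheta$ with $R\vartheta=R\theta\circ h$.
\end{lemma}

\begin{proof}
By the Yoneda lemma, $\Nat^*(R,R\Phi)$ is the Hochschild cohomology $\HH^*(A,\RHom(E,\Phi E))$. Let $L$ be a dg bimodule whose cohomology is the graded bimodule $A$. The standard $2$-periodic bimodule resolution of $A$ gives a spectral sequence converging to $\HH^*(A,L)$, with first page
$$
\bigoplus_{i\geq0}\bigl(A[in]\oplus A[in+1]\bigr).
$$
This page vanishes in degrees greater than $n$. In degree $2$, it is spanned by $h\in A$. In degree $1$, it is spanned by $h\in A[1]$, and the differential $A\to A[1]$ is the commutator with $h$, which is zero. Hence $1\in A$ survives, and it defines a quasi-isomorphism of bimodules $A\to L$.

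By \ref{P:h}, this applies to $L=\RHom(E,P^2E)[2n]$. We obtain a natural transformation $R\to RP^2[2n]$ that is an isomorphism on $E$. As functors to complexes, both sides are corepresented by $E$, so the transformation is an isomorphism. We have also seen that $\Nat^2(R,R)=\bC h$, and that $\Nat^j(R,R)=0$ for $j>n$.

Let $Q=\Cone(\id\to P^2)$. It takes values in $\langle E\rangle$, so the bimodules $\RHom(-,Q-)$ and $\RHom_A(R-,RQ-)$ are quasi-isomorphic by Lemma~\ref{lemma:quotient}\ref{q:dual}. Taking Hochschild cohomology of $\cD$ with these coefficients, we get
$$
\Nat^j(\id,Q)\cong\Nat^j(R,RQ)\cong\Nat^j(R,RP^2)\qquad\text{for }j>n.
$$
On the other hand, $\Nat^j(\id,\id)=\mathrm{Ext}^j_{X\times X}(\mathcal O_\Delta,\mathcal O_\Delta)$ vanishes for $j>2n$. Therefore
$$
R\colon\Nat^j(\id,P^2)\to\Nat^j(R,RP^2)\cong\Nat^{j-2n}(R,R)
$$
is surjective for $j=2n$ and bijective for $j=2n+2$.
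\end{proof}

Composing $\vartheta$ with $P^{-2}[-2n-2]$, we define the functor
$$
C=\Cone\bigl(P^{-2}[-2n-2]\to\id\bigr).
$$
Since $\vartheta$ is unique up to a scalar, $C$ is determined by $E$ up to isomorphism. For the same reason, the right adjoint of $C$ is $\Cone(\vartheta)[-1]=CP^2[2n+1]$. Both functors preserve $\langle E\rangle$, and $P$ induces the identity of $\oD$. Thus $C$ descends to $\oD$, where it has the right adjoint $C[2n+1]$ and fits into exact triangles
\begin{equation}\label{eq:Ctriangle}
G\to CG\to G[-2n-1]\xrightarrow{+1}.
\end{equation}

The next lemma reduces morphisms into $CG$ to linear algebra over the graded field $\bK=\bC[v^{\pm1}]$, where $\deg v=-n$.

\begin{lemma}
\label{lemma:linear}
There are a functor $V$ from $\oD$ to finitely generated graded $\bK$-modules, commuting with shifts, and a natural transformation $\pi\colon VC\to V$, with the following properties.
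\begin{enumerate}
\item If $F$ crosses $E$, then $VF\neq0$ and the morphism $F\to CF$ is essential.
\item\label{l:iso} There is an isomorphism $\Hom^j_\cS(RF,RCG)\cong\Hom^j_\bK(VF,VG)$ that sends $Rf$ to $\pi_G\circ Vf$, for every $f\in\Hom^j_{\oD}(F,CG)$.
\item\label{l:ess} If $Cf$ is essential, then so is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=A\oplus A\epsilon$ be the Koszul dg algebra in which $\epsilon$ has degree $1$ and differential $h$. As an $A$-bimodule it is the cone of $h$, so $RC\cong R(-)\otimes_A\Lambda$ by Lemma~\ref{lemma:lift}.

The algebra $\Lambda$ is quasi-isomorphic to its subalgebra $\bC\oplus\bC h^d\epsilon$, an exterior algebra on one generator of degree $n+1$. Koszul duality identifies $\Db(\Lambda)$ with $\Perf(\bC[v])$, and $\Perf(\Lambda)$ with the torsion modules. So $\Db(\Lambda)/\Perf(\Lambda)$ is the category of finitely generated graded $\bK$-modules.

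Extension and restriction of scalars along $A\to\Lambda$ preserve both $\Db$ and $\Perf$. They induce an adjoint pair $\psi\dashv\iota$ between $\cS$ and graded $\bK$-modules, with $RC\cong\iota\psi R$. Let $V=\psi R$, and let $\pi$ be the counit. Then \ref{l:iso} is the adjunction, and \ref{l:ess} follows from $RC\cong\iota\psi R$. Finally, if $F\to CF$ is not essential, then the nilpotent map $h\colon RF[-2]\to RF$ is a split epimorphism in $\cS$, so $RF=0$ in $\cS$. This also covers the case $VF=0$.
\end{proof}

\begin{defn}
Suppose $F$ and $G$ cross $E$. Define
$$
\lambda(F,G)=\inf\{j:\text{there is an essential morphism }F\to CG[j]\}
$$
and
$$
t(F,G)=a(F,G)-1-\lambda(F,G).
$$
\end{defn}

The number $t(F,G)$ is unchanged if we shift any of $E,F,G$, or if we apply one autoequivalence to all three. In particular, $t(F\omega,G\omega)=t(F,G)$.

\begin{lemma}
\label{lemma:exchange}
Suppose $F,G,F',G'$ cross $E$.
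\begin{enumerate}
\item\label{e:finite} The number $\lambda(F,G)$ is finite, and $\lambda(F,F)\leq0$.
\item\label{e:degree} If $t(F,G)\neq0$, then $m(F,G)\leq a(F,G)-\max\{t(F,G),0\}$.
\item\label{e:exchange} We have $t(F,G)+t(F',G')\leq t(F',G\omega)+t(F,G'\omega)+8n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline m(F,G)$ be the lowest degree of $\Hom^*_{\oD}(F,G)$. It is not $-\infty$, by Lemma~\ref{lemma:quotient}\ref{q:degree}. The triangles \eqref{eq:Ctriangle} give
\begin{equation}\label{eq:lower}
\Hom^j_{\oD}(F,C^iG)=0\qquad\text{for all }j<\overline m(F,G)\text{ and }i\geq0.
\end{equation}

Call a homogeneous $\bK$-linear map $VF\to VG$ \emph{realizable} if it equals $\pi_G\circ Vf$ for some $f\in\Hom^*_{\oD}(F,CG)$. By Lemma~\ref{lemma:linear}\ref{l:iso}, $\lambda(F,G)$ is the lowest degree of a nonzero realizable map. We claim that
\begin{equation}\label{eq:realize}
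\text{every map $VF\to VG$ of degree $j>3n-\lambda(G,F\omega)$ is realizable.}
\end{equation}
Indeed, suppose some map of degree $j$ is not realizable. By Lemma~\ref{lemma:quotient}\ref{q:onto}, there is an essential morphism $g\colon CG\to F\omega[n-j-1]$. Its adjoint is a morphism $g'\colon G\to C(F\omega)[3n-j]$. Since $g$ factors through $Cg'$, Lemma~\ref{lemma:linear}\ref{l:ess} shows that $g'$ is essential. Hence $\lambda(G,F\omega)\leq3n-j$.

\smallskip
\ref{e:finite} By \eqref{eq:lower}, $\lambda(F,G)\geq\overline m(F,G)>-\infty$. There are nonzero maps $VF\to VG$ of arbitrarily negative degree, so \eqref{eq:realize} forces $\lambda(G,F\omega)<\infty$. This holds for all $F$ and $G$ crossing $E$. The inequality $\lambda(F,F)\leq0$ holds because $F\to CF$ is essential.

\smallskip
\ref{e:degree} Write $a,\lambda,t$ for the values at $(F,G)$. If $t>0$, then $\overline m(F,G)\leq\lambda\leq a-2$. Lemma~\ref{lemma:quotient}\ref{q:degree} gives $m(F,G)\leq\lambda<a-t$.

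It remains to show that $m(F,G)>a$ implies $t\geq0$. In this case $\Hom^a(F,G)=0$ and $\bT^a(F,G)\neq0$, so there is $f\in\Hom_{\oD}^{a-1}(F,G)$ with $\partial f\neq0$. The map $\bT^a(F,G)\to\bT^a(F,CG)$ is injective, since its kernel is a quotient of $\bT^{a-2}(F,G)=0$. Therefore the composition of $f$ with $G\to CG$ is essential, and $\lambda\leq a-1$.

\smallskip
\ref{e:exchange} Choose nonzero realizable maps $\alpha\colon VF\to VG$ and $\alpha'\colon VF'\to VG'$ of lowest degree. Choose homogeneous vectors $u\in VF$ and $u'\in VF'$ with $\alpha u\neq0$ and $\alpha'u'\neq0$. Since $\bK$ is a graded field, there are homogeneous maps
$$
\beta\colon VG\to VF',\quad\beta(\alpha u)\in v^\bZ u',\qquad\qquad
\beta'\colon VG'\to VF,\quad\beta'(\alpha'u')\in v^\bZ u.
$$
After multiplying them by powers of $v$, we may assume that both $\deg\beta+\lambda(F',G\omega)$ and $\deg\beta'+\lambda(F,G'\omega)$ lie in $(3n,4n]$. Then $\beta$ and $\beta'$ are realizable by \eqref{eq:realize}.

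The endomorphism $\varphi=\beta'\alpha'\beta\alpha$ sends $u$ into $v^\bZ u$, so it is not nilpotent. For $f\colon F_1\to CF_2$ and $g\colon F_2\to CF_3$, the naturality of $\pi$ gives
$$
(\pi_{F_3}\circ Vg)\circ(\pi_{F_2}\circ Vf)=\pi_{F_3}\circ\pi_{CF_3}\circ V(Cg\circ f).
$$
By iterating this identity, we see that $\varphi^i$ factors through the image under $V$ of a morphism $F\to C^{4i}F[i\deg\varphi]$. This morphism is nonzero for every $i$, so $\deg\varphi\geq0$ by \eqref{eq:lower}. Consequently
$$
\lambda(F',G\omega)+\lambda(F,G'\omega)\leq\lambda(F,G)+\lambda(F',G')+8n.
$$
This is the assertion, because $a(F,G)+a(F',G')=a(F',G\omega)+a(F,G'\omega)$.
\end{proof}

\subsubsection{Twisting numbers of tame objects}

Call an object $F$ \emph{tame} if $m(F,F\omega^i)\geq0$ for all $i\in\bZ$. Sheaves and $\bP$-objects are tame, and autoequivalences preserve tameness. Tame split generators exist, for instance a direct sum of $n+1$ consecutive powers of a very ample line bundle \cite{Orlov}. The letters $x,y,z$ will always denote tame split generators.

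\begin{defn}
For tame objects $F,G$ that cross $E$, the \emph{twisting number} of $F$ and $G$ around $E$ is
$$
\tw_E(F,G)=\frac{t(F,G\omega)-t(G,F\omega)}{2n}.
$$
\end{defn}

It is antisymmetric, is unchanged by shifts, and satisfies $\tw_{\Phi E}(\Phi F,\Phi G)=\tw_E(F,G)$. By Lemma~\ref{lemma:cross}, its arguments may be tame split generators, or $\bP$-objects transverse to $E$.

\begin{prop}
\label{prop:tw}
Let $F,G,H$ be tame objects that cross $E$, and let $E'$ be another $\bP$-object.
\begin{enumerate}
\item\label{tw:shift} We have $\tw_E(F,P_E^kG)=\tw_E(F,G)+k$.
\item\label{tw:add} We have $|\tw_E(F,G)+\tw_E(G,H)-\tw_E(F,H)|\leq24$.
\item\label{tw:width} If $|\tw_E(F,G)|>5$, then
$$
w(F,G)\geq w(F,E)+w(E,G)+|\tw_E(F,G)|-6.
$$
\item\label{tw:behrstock} If $E'$ is transverse to $E$ and $w(F,E')\leq w(F,E)$, then $|\tw_E(F,E')|\leq6$.
\item\label{tw:orth} If $E'$ is orthogonal to $E$, then $|\tw_E(x,P_{E'}^kx)|\leq24$ for all $k\in\bZ$.
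\end{enumerate}
\end{prop}

\begin{proof}
\ref{tw:shift} Replacing $G$ by $P_EG$ does not change its isomorphism class in $\oD$. It raises $m(E,G)$ by $n$ and lowers $m(G,E)$ by $n$.

\smallskip
\ref{tw:add} We have $a(F,F\omega^i)=n-nw(F,E)\leq n$. Since $F$ is tame, Lemma~\ref{lemma:exchange}\ref{e:degree} gives $t(F,F\omega^i)\leq n$. If $t(F,F)<0$, the same statement gives $a(F,F)\geq0$. As $\lambda(F,F)\leq0$, we conclude that always $t(F,F)\geq-1$.

Write $\tilde t(F,G)=t(F,G\omega)$. Apply Lemma~\ref{lemma:exchange}\ref{e:exchange} first to the pairs $(F,F)$ and $(G,G)$, and then to the pairs $(F,G\omega)$ and $(G\omega^{-1},H)$. We obtain
$$
\tilde t(F,G)+\tilde t(G,F)\geq-8n-2,\qquad
\tilde t(F,G)+\tilde t(G,H)\leq\tilde t(F,H)+9n.
$$
With $H=F$, these give $|\tilde t(F,G)+\tilde t(G,F)|\leq10n$. Hence
\begin{equation}\label{eq:five}
|\tw_E(F,G)-\tilde t(F,G)/n|\leq5.
\end{equation}
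It follows that $\tw_E(F,G)+\tw_E(G,H)-\tw_E(F,H)\leq9+15$. Exchanging $F$ and $H$ gives the lower bound.

\smallskip
\ref{tw:width} By symmetry, we may assume that $s=\tw_E(F,G)>5$. By \eqref{eq:five}, we have $\tilde t(F,G)\geq n(s-5)>0$ and $\tilde t(G,F)<0$. Lemma~\ref{lemma:exchange}\ref{e:degree} gives
$$
m(F,G\omega)+m(G,F\omega)\leq a(F,G)+a(G,F)-n(s-5).
$$
Now use the identity $a(F,G)+a(G,F)=n\bigl(2-w(F,E)-w(E,G)\bigr)$.

\smallskip
\ref{tw:behrstock} Otherwise, \ref{tw:width} and $w(E,E')\geq0$ would give $w(F,E')>w(F,E)$.

\smallskip
\ref{tw:orth} Write $P'=P_{E'}$. Let $\theta'$ be the transformation of Lemma~\ref{lemma:lift} for $E'$, and let $Z$ be the cone of $\theta'\colon x\to P'^2x[2n]$. Then $Z$ is orthogonal to $E'$.

We claim that $Z$ crosses $E$. Since $RE'=0$, we have $RP'^2x\cong Rx$. Thus $RZ$ is the cone of an endomorphism of $Rx$ of positive degree. This endomorphism is nilpotent, because $\Hom^*_A(Rx,Rx)$ is bounded above by Lemma~\ref{lemma:quotient}\ref{q:dual} and \ref{q:degree}. So it is not invertible in $\cS$, which proves the claim.

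By Lemma~\ref{lemma:exchange}\ref{e:exchange},
$$
\tilde t(x,P'^kx)\leq t(Z,P'^kx\,\omega^2)+t(x,Z\omega)-t(Z,Z)+8n.
$$
The right-hand side does not depend on $k$, because $P'$ fixes $Z$ and $E$. Hence the odd function $k\mapsto\tw_E(x,P'^kx)$ is bounded. By \ref{tw:add}, it is a quasimorphism of defect at most $24$. Its homogenization is zero, so it is bounded by $24$.
\end{proof}

\subsection{Shifting numbers and Proof of Theorem~\ref{thm:line}}
\label{subsec:line}

From now on, we identify $\bP$-objects that differ by a shift.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
If $\Psi^iE$ is orthogonal to $E$ for $0<i<p$, then $E,\Psi E,\ldots,\Psi^{p-1}E$ are pairwise orthogonal. So $p$ exists and $p\leq\rho$, by \eqref{eq:rank}. Put $\Phi=\Psi P_E^k$. Since $P_E$ fixes $\Psi^iE$ for $|i|<p$, we have
$$
\Phi^pE=\Psi^pE\qquad\text{and}\qquad\Phi^{-p}E=P_E^{-k}\Psi^{-p}E.
$$

First, suppose $\Psi^pE$ is transverse to $E$. Put $E_i=\Phi^{pi}E$ and $k_0=-\tw_E(\Psi^{-p}E,\Psi^pE)$. By Proposition~\ref{prop:tw}\ref{tw:shift},
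$$
\tw_{E_i}(E_{i-1},E_{i+1})=k-k_0\qquad\text{for all }i.
$$
For the lower bound, we may assume that $\delta=|k-k_0|-36$ is positive. We prove by induction on $i\geq1$ that $E_0$ is transverse to $E_i$, and that
$$
|\tw_{E_i}(E_0,E_{i-1})|\leq6,\qquad w(E_0,E_i)\geq(i-1)\delta.
$$
This is clear for $i=1$. If it holds for $i$, then $|\tw_{E_i}(E_0,E_{i+1})|\geq6+\delta$ by Proposition~\ref{prop:tw}\ref{tw:add}. In particular, $E_{i+1}\neq E_0$. Proposition~\ref{prop:tw}\ref{tw:width} gives $w(E_0,E_{i+1})\geq w(E_0,E_i)+\delta$, so $E_{i+1}$ is not orthogonal to $E_0$. Proposition~\ref{prop:tw}\ref{tw:behrstock} then gives $|\tw_{E_{i+1}}(E_0,E_i)|\leq6$. This completes the induction. By \eqref{eq:gap}, we get $p\gamma(\Phi)=\gamma(\Phi^p)\geq n\delta$.

Second, suppose $\Psi^pE=E$. Then
$$
\Phi^p=\Psi^p\prod_{i=0}^{p-1}P_{\Psi^{-i}E}^k,
$$
where the factors commute and fix $E$. On the stabilizer of $E$, the function $\Theta\mapsto\tw_E(x,\Theta x)$ is a quasimorphism. Let $\beta$ be its homogenization, and put $k_0=-\beta(\Psi^p)$. Proposition~\ref{prop:tw}\ref{tw:shift} and \ref{tw:orth} give $\beta(\Phi^p)=k-k_0$. By Proposition~\ref{prop:tw}\ref{tw:width} and \eqref{eq:gap}, we get $p\gamma(\Phi)\geq n|k-k_0|$.

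It remains to prove the upper bound. The inverse of $\Phi$ is conjugate to $\Psi^{-1}P_E^{-k}$, and $\Psi^{-1}$ has the same value of $p$. So we may assume that $k\geq0$. By \ref{P:cone}, the functor $P_E^k$ is an iterated extension of $\id$ and of functors $\Gamma[-s]$ with $-1\leq s\leq kn$. Hence $\RHom(x,\Phi^ix)$ is an iterated extension of $\RHom(x,\Psi^ix)$ and of complexes
$$
\RHom(x,\Psi^{i_0}E)\otimes\bigotimes_{j=1}^{r-1}\RHom(E,\Psi^{i_j}E)\otimes\RHom(E,\Psi^{i_r}x)[-s].
$$
Here $i_0+\cdots+i_r=i$, the integers $i_0,\ldots,i_{r-1}$ are positive, $i_r\geq0$, and $-r\leq s\leq rkn$. Such a complex is acyclic unless $i_1,\ldots,i_{r-1}\geq p$, in which case $r\leq i/p+1$.

The functor $\Psi$ has finite cohomological amplitude. So the factor containing $\Psi^{i_j}$ has cohomology in degrees of absolute value at most $b_0(i_j+1)$, where $b_0$ is independent of $k$. Therefore
$$
\ell(x,\Phi^ix)-m(x,\Phi^ix)\leq(i/p+1)(kn+1)+2b_0(2i+1).
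$$
Dividing by $i$ and passing to the limit gives $\gamma(\Phi)\leq kn/p+1+4b_0$.
\end{proof}

\subsection{A quasimorphism and Proof of Theorem~\ref{thm:product}}
\label{subsec:product}

\subsubsection{Ordering the $\bP$-objects}

\begin{lemma}
\label{lemma:pair}
Let $E,E'$ be transverse, with $|\tw_E(x,y)|>36$ and $|\tw_{E'}(x,y)|>36$. Suppose $w(x,E)\leq w(x,E')$. Then
$$
|\tw_{E'}(x,E)|\leq6,\quad|\tw_E(E',y)|\leq6,\quad w(x,E)<w(x,E'),\quad w(E,y)>w(E',y).
$$
Moreover, every $z$ satisfies $|\tw_E(y,z)|\leq36$ or $|\tw_{E'}(x,z)|\leq36$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:tw}. The first inequality is \ref{tw:behrstock}. By \ref{tw:add}, it gives $|\tw_{E'}(E,y)|>6$, so the fourth holds by \ref{tw:width}. The second now follows from \ref{tw:behrstock}. It gives $|\tw_E(x,E')|>6$, and hence the third. Finally, \ref{tw:behrstock} shows that $|\tw_E(z,E')|\leq6$ or $|\tw_{E'}(z,E)|\leq6$. Combine this with the first two inequalities and \ref{tw:add}.
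\end{proof}

Let $\Omega(x,y)$ be the set of $\bP$-objects with $|\tw_E(x,y)|>100$, and let $\Omega^+(x,y)$ be the subset where $\tw_E(x,y)>100$. For $E,E'\in\Omega(x,y)$, write $E<E'$ if they are transverse and $w(x,E)<w(x,E')$. By Lemma~\ref{lemma:pair}, any two transverse elements are comparable, and the condition on widths is equivalent to $w(E,y)>w(E',y)$.

\begin{lemma}
\label{lemma:poset}
The set $\Omega(x,y)$ is finite, is partially ordered by $<$, and is a union of at most $\rho$ chains. Every nonempty chain $E_1<\cdots<E_r$ satisfies
\begin{equation}\label{eq:chain}
\sum_{i=1}^r\bigl(|\tw_{E_i}(x,y)|-36\bigr)\leq w(x,y).
\end{equation}
\end{lemma}

\begin{proof}
If $E<E'<E''$, then $|\tw_{E'}(E,E'')|>100-60$. By Proposition~\ref{prop:tw}\ref{tw:width}, the objects $E$ and $E''$ are not orthogonal. So $E<E''$.

Given a chain, put $E_0=x$. Then $|\tw_{E_i}(E_{i-1},y)|\geq|\tw_{E_i}(x,y)|-30$, and therefore
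$$
w(E_{i-1},y)\geq w(E_i,y)+|\tw_{E_i}(x,y)|-36.
$$
Summing over $i$ gives \eqref{eq:chain}. Incomparable elements are orthogonal, so antichains have at most $\rho$ elements by \eqref{eq:rank}. By Dilworth's theorem, every finite subset of $\Omega(x,y)$ is a union of at most $\rho$ chains. Their lengths are bounded by \eqref{eq:chain}, so $\Omega(x,y)$ is finite.
\end{proof}

We would like to sum $\tw_E(x,y)$ over $\Omega(x,y)$, but the errors in Proposition~\ref{prop:tw}\ref{tw:add} would accumulate. To avoid this, we replace $x$ and $y$ in each term by nearby $\bP$-objects.

\begin{defn}
Let $\Sigma\subseteq\Omega^+(x,y)$ and $E\in\Sigma$. The \emph{successors} of $E$ are the minimal elements of
$$
\{E'\in\Sigma:E'>E,\ \chi(E,E')\neq0\}.
$$
If this set is empty, the only successor of $E$ is $y$. \emph{Predecessors} are defined dually, with $x$ in place of $y$. Let $s_E(\Sigma)$ be the maximum of $\tw_E(F,G)$ over all predecessors $F$ and successors $G$ of $E$. Define
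$$
\val(\Sigma)=\sum_{E\in\Sigma}\bigl(s_E(\Sigma)-500\rho\bigr),\qquad
c^+(x,y)=\max_{\Sigma\subseteq\Omega^+(x,y)}\val(\Sigma),
$$
and put $c(x,y)=c^+(x,y)-c^+(y,x)$.
\end{defn}

The function $c$ is antisymmetric and invariant under $\Aut\cD$. Lemma~\ref{lemma:pair} gives
\begin{equation}\label{eq:sixty}
|s_E(\Sigma)-\tw_E(x,y)|\leq60.
\end{equation}
Together with Lemma~\ref{lemma:poset}, this implies
\begin{equation}\label{eq:cbound}
0\leq c^+(x,y)\leq\sum_{E\in\Omega^+(x,y)}\bigl(\tw_E(x,y)-36\bigr)\leq\rho\max\{w(x,y),0\}.
\end{equation}

\begin{lemma}
\label{lemma:count}
Let $\Sigma\subseteq\Omega^+(x,y)$.
\begin{enumerate}
\item\label{c:degree} An element of $\Sigma$ is a successor of at most $\rho$ elements, and a predecessor of at most $\rho$ elements.
\item\label{c:cut} If $\Sigma'\subseteq\Sigma$ is downward closed, then at most $\rho^2$ elements of $\Sigma'$ have a successor outside $\Sigma'$. The dual statement holds for upward closed subsets and predecessors.
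\item\label{c:max} If $\val(\Sigma)=c^+(x,y)$, then $\tw_E(x,y)>160$ for all $E\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c:degree} Let $E\neq E'$ have a common successor $Z\in\Sigma$. If $\chi(E,E')\neq0$, then they are comparable, say $E<E'<Z$. This contradicts the minimality of $Z$. Now apply \eqref{eq:rank}. The proof for predecessors is the same.

\ref{c:cut} Let $B\subseteq\Sigma'$ be the set in question. For $E\in B$, let $Z_E\in\Sigma\setminus\Sigma'$ be a successor of $E$; if the successor is $y$, put $Z_E=E$ instead. Consider the quadratic forms
$$
f_E=\chi(E,-)\cdot\chi(Z_E,-)
$$
on the numerical Grothendieck group. We have $f_E(E)\neq0$.

Suppose $f_E(E')\neq0$ for another element $E'\in B$. Then $E$ and $E'$ are comparable. If $E<E'$, then $y$ is not a successor of $E$, so $Z_E\in\Sigma\setminus\Sigma'$. Since $\chi(Z_E,E')\neq0$ and $\Sigma'$ is downward closed, we get $E<E'<Z_E$. This contradicts the minimality of $Z_E$. Hence $E'<E$.

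The matrix $(f_E(E'))$ is therefore triangular with nonzero diagonal. So the forms $f_E$ are linearly independent, and $|B|\leq\rho(\rho+1)/2\leq\rho^2$.

\ref{c:max} Suppose $E\in\Sigma$ has $\tw_E(x,y)\leq160$, and remove it from $\Sigma$. By \eqref{eq:sixty}, the deleted term of $\val(\Sigma)$ is at most $220-500\rho$. Another term can change only if $E$ was one of its predecessors or successors. There are at most $2\rho$ such terms, and each changes by at most $120$. So the value increases by at least $260\rho-220>0$, a contradiction.
\end{proof}

\subsubsection{The quasimorphism}

\begin{prop}
\label{prop:cocycle}
For all $x,y,z$, we have $|c(x,y)+c(y,z)+c(z,x)|\leq4000\rho^2$.
\end{prop}

\begin{proof}
By antisymmetry, it suffices to prove the upper bound. Let $L_x$ be the set of $\bP$-objects with $|\tw_E(y,z)|\leq36$, and define $L_y$ and $L_z$ in the same way. Let $L_0$ consist of the $\bP$-objects in none of these three sets. By the last assertion of Lemma~\ref{lemma:pair}, the elements of $L_0$ are pairwise orthogonal. So $|L_0|\leq\rho$.

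The set $\Omega(x,y)$ is disjoint from $L_z$. It is also disjoint from $L_x\cap L_y$, since $36+36+24<100$. If $E<E'$ in $\Omega(x,y)$, then $E\in L_x$ or $E'\in L_y$, again by Lemma~\ref{lemma:pair}. Hence $\Omega(x,y)$ is the disjoint union of a downward closed part in $L_x$, a part in $L_0$, and an upward closed part in $L_y$. The same holds for every ordered pair from $x,y,z$.

Choose subsets that attain $c^+(x,y)$, $c^+(y,z)$ and $c^+(z,x)$, and decompose them accordingly:
$$
\Sigma_{xy}=O_x\sqcup J_{xy}\sqcup I_y,\qquad
\Sigma_{yz}=O_y\sqcup J_{yz}\sqcup I_z,\qquad
\Sigma_{zx}=O_z\sqcup J_{zx}\sqcup I_x.
$$
Here $O_x,I_x\subseteq L_x$, similarly for $y$ and $z$, and the sets $J$ lie in $L_0$. For the three opposite pairs, put $J_{xz}=L_0\cap\Omega^+(x,z)$ and so on, and define
$$
\Sigma_{xz}=O_x\sqcup J_{xz}\sqcup I_z,\qquad
\Sigma_{yx}=O_y\sqcup J_{yx}\sqcup I_x,\qquad
\Sigma_{zy}=O_z\sqcup J_{zy}\sqcup I_y.
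$$
For $E\in L_x$, we have $|\tw_E(x,y)-\tw_E(x,z)|\leq60$, and similarly for $L_y$ and $L_z$. By Lemma~\ref{lemma:count}\ref{c:max}, the three new sets are therefore contained in $\Omega^+(x,z)$, $\Omega^+(y,x)$ and $\Omega^+(z,y)$. It suffices to show that the total value of the old sets exceeds that of the new sets by at most $4000\rho^2$.

Consider $O_x$. It is downward closed in both $\Sigma_{xy}$ and $\Sigma_{xz}$. The two orders agree on it, since both are determined by $w(x,-)$. So each $E\in O_x$ has the same predecessors in the two sets. By Lemma~\ref{lemma:count}\ref{c:cut}, with at most $2\rho^2$ exceptions, all its successors in both sets lie in $O_x$. In that case the successors agree too, and $s_E(\Sigma_{xy})=s_E(\Sigma_{xz})$. For an exceptional $E$, these two numbers differ by at most $180$, by \eqref{eq:sixty}. The same argument applies to the other five sets $O$ and $I$. Together they contribute at most $6\cdot2\rho^2\cdot180=2160\rho^2$ to the difference.

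Now let $E\in L_0$. Whether or not it belongs to the sets concerned, it contributes at most $\max\{\tw_E(x,y),0\}$ to $\val(\Sigma_{xy})$, and at least $\max\{-\tw_E(x,y),0\}-60-500\rho$ to $\val(\Sigma_{yx})$. Its total contribution to the difference is thus at most
$$
\tw_E(x,y)+\tw_E(y,z)+\tw_E(z,x)+3(60+500\rho)\leq1704\rho.
$$
Since $|L_0|\leq\rho$ and $2160+1704<4000$, the proof is complete.
\end{proof}

\begin{prop}
\label{prop:qm}
There is a homogeneous quasimorphism $q\colon\Aut\cD\to\bR$ of defect at most $8000\rho^2$, such that $q(P_E)=1$ for every $\bP^d$-object $E$, and
$$
|q(\Phi)|\leq\frac{\rho}{2d}\,\gamma(\Phi)\qquad\text{for every }\Phi\in\Aut\cD.
$$
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cocycle}, the function $\Phi\mapsto c(x,\Phi x)$ is a quasimorphism of defect at most $4000\rho^2$. Let $q$ be its homogenization. The bound on $|q(\Phi)|$ follows from \eqref{eq:cbound} and \eqref{eq:gap}.

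Let $y=P_E^kx$ with $k>100$. Then $\tw_E(x,y)=k$, and the subset $\{E\}$ gives $c^+(x,y)\geq k-500\rho$. By Proposition~\ref{prop:tw}\ref{tw:orth}, every other element of $\Omega(x,y)$ is transverse to $E$. So $E$ can be added to each of the chains in Lemma~\ref{lemma:poset}, and \eqref{eq:chain} gives
$$
\sum_{E'\in\Omega(x,y)\setminus\{E\}}\bigl(|\tw_{E'}(x,y)|-36\bigr)\leq\rho\bigl(w(x,y)-k+36\bigr).
$$
We have $\gamma(P_E)=n$, by \cite{Fan} or by Theorem~\ref{thm:line}. So the right-hand side is $o(k)$ by \eqref{eq:gap}. Now \eqref{eq:cbound} gives $c^+(x,y)=k+o(k)$ and $c^+(y,x)=o(k)$. Hence $q(P_E)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\Theta$ be the autoequivalence given by the two products, and let $D=8000\rho^2$. Since $\gamma(\Phi_i)=0$, we have $q(\Phi_i)=0$. Therefore
$$
|q(\Theta)|\leq(N-1)D\qquad\text{and}\qquad|q(\Theta)-(k_1+\cdots+k_M)|\leq(M-1)D.
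$$
This proves the first assertion. If $P_E^k\cong\Phi_1\Phi_2$, apply Theorem~\ref{thm:line} with $\Psi=\Phi_1^{-1}$. Both $\Psi$ and $\Psi P_E^k$ have gap zero, so $|k_0|\leq36$ and $|k-k_0|\leq36$.
\end{proof}

We conclude with the example announced in the introduction.

\begin{eg}
\label{eg:sharp}
Blow up a free orbit of a linear action of $\bZ/r$ on $\bP^2$, and then an orbit on the exceptional curves. The resulting surface $X$ has $\rho=2r+3$. It contains disjoint $(-2)$-curves $C_1,\ldots,C_r$, which are permuted cyclically by an automorphism $f$. The sum of the last $r$ exceptional curves defines a line bundle $L$ of degree $1$ on each $C_i$. We use the same letters for the standard autoequivalences given by $f$ and by line bundles.

Let $T_i$ be the spherical twist along $\mathcal O_{C_i}(-1)$. Then $P_i=T_i^2$ is the $\bP$-twist along this object \cite[Proposition~2.9]{HT}. Twists along sheaves with disjoint supports commute, and
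$$
T_{\mathcal O_{C_i}(-1)}T_{\mathcal O_{C_i}}\cong-\otimes\mathcal O_X(C_i)
$$
by \cite[Lemma~4.15]{IU}. With $T=T_1\cdots T_r$ and $L'=L(C_1+\cdots+C_r)$, this gives $TLT\cong L'$. Hence
$$
P_1\cdots P_r\cong\Theta L',\qquad\text{where }\Theta=TL^{-1}T^{-1}.
$$
For $r=1$, this writes a $\bP$-twist as a product of two conjugates of standard autoequivalences.

For general $r$, as $\Xi$ runs over the products of powers of the $P_i$, the commutator $\Xi f\Xi^{-1}f^{-1}$ runs over all such products with total exponent zero. So for $j\geq1$, the functor $P_1^{rj}f$ is conjugate to
$$
(P_1\cdots P_r)^jf\cong\Theta\,(L'\Theta L'^{-1})\cdots(L'^{j-1}\Theta L'^{1-j})\,(L'^jf).
$$
It follows that $P_1^{rj}$ is a product of $j+2$ conjugates of standard autoequivalences.
\end{eg}

\end{document}
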